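# Essential right ideals and the Hao–Ng isomorphism for product systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Katsoulis's Hao–Ng isomorphism for compactly aligned product systems over abelian lattice orders. The proof works for actions of all locally compact groups. It rests on an elementary description of the co-universal algebra: one divides by the closure of the set of elements that annihilate an essential right ideal of the product system. Katsoulis's Takai duality theorems follow by a short computation.

## 1. Introduction

Throughout, $(G,P)$ is a discrete abelian lattice-ordered group, written multiplicatively. The product system $X=(X_p)_{p\in P}$ is compactly aligned and has coefficient algebra $A=X_e$. As in [K], left actions are nondegenerate; they need not be injective or by compact operators. We write $\mathcal{NT}_X$ for the Nica–Toeplitz algebra and $\mathcal{NO}^r_X$ for the co-universal algebra of [CLSV]. A *generalized gauge action* is a point-norm continuous action on $\mathcal{NT}_X$ that preserves every $X_p$.

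**Theorem A.** *Let $\alpha$ be a generalized gauge action of a locally compact group $H$. Then $\alpha$ descends to $\mathcal{NO}^r_X$, the product system $X\rtimes_r H$ is compactly aligned, and*
$$\mathcal{NO}^r_X\rtimes_r H\;\cong\;\mathcal{NO}^r_{X\rtimes_r H}$$
*by an isomorphism that is the identity on $X\rtimes_r H$.*

For abelian $H$ this is the main theorem of Katsoulis [K, Theorem 3.8]. His duality theorems are stated and proved in Section 5.

### Previous results

For a single correspondence ($P=\mathbb N$), the isomorphism is due to Hao and Ng [HN] for amenable $H$. Dor-On and Thompson [DT] and Mukohara and Suzuki [MS] proved it for all $H$. The proof in [MS] is very short, but it is specific to $P=\mathbb N$ and uses Katsura's gauge-invariant uniqueness theorem. Discrete groups acting on product systems were treated in [DK] and, in full generality, in [KP].

Two earlier proofs cover Katsoulis's theorem.

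* Katsoulis [K] first proves the analogous statement for nonselfadjoint tensor algebras, following [KR2]. He then uses the theorem that $\mathcal{NO}^r_X$ is the C\*-envelope of the tensor algebra [DK], and the theorem that C\*-envelopes commute with crossed products by abelian groups [KR1].
* Paraskevas [P] proves the strongest known result, for all locally compact $H$ and all product systems over submonoids of groups. He identifies the Fock algebra of $X\rtimes_rH$ using crossed products of Hilbert modules. He then verifies Sehnem's strong covariance relations, and applies the main results of [S] and Fell bundle theory.

### What is new

Theorem A is contained in [P]. The contribution here is the proof, and in particular the description of $\mathcal{NO}^r_X$ in Proposition 2. The proof uses no C\*-envelopes, no Cuntz–Pimsner or strong covariance relations, no gauge-invariant uniqueness theorem and no comparison of Fock algebras. Even the existence of $\mathcal{NO}^r_X$, which [K] imports from [DK], is proved along the way. Beyond textbook facts about C\*-algebras, Hilbert modules and crossed products, we use only that $\mathcal{NT}_X$ exists and contains $A$ faithfully [F].

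Several ideas have antecedents. The sets $R_F$ below are a concrete form of Sehnem's modules [S], and the algebras $B_F$ appear in [CLSV]. The ideal $Z$ imitates the singular submodule of ring theory; compare the description of Leavitt path algebras as algebras of quotients in [SM]. Lemma 4 is a one-sided version of the fact, central to [MS], that reduced crossed products preserve essential ideals. Its approximation step resembles that of [K, Proposition 2.4].

## 2. Conventions

Square brackets denote closed linear span. Ideals of C\*-algebras are closed and two-sided.

A **model** of $X$ is a C\*-algebra $B$ generated by an injective Nica-covariant representation of $X$ and carrying a gauge action $\gamma$ of $\widehat G$. Thus $\gamma_\chi(x)=\chi(p)x$ for $x\in X_p$. The universal algebra $\mathcal{NT}_X$ for Nica-covariant representations is a model [F]. A model is **co-universal** if every model maps onto it by a $*$-homomorphism that is the identity on $X$. Such a model is unique if it exists, and it is by definition $\mathcal{NO}^r_X$.

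We regard each $X_p$ as a closed subspace of $B$. Distinct fibres meet only in $0$, because of the gauge action. Put $K_p=[X_pX_p^*]$. Then $x\in[K_px]$ for $x\in X_p$, and
$$[X_pX_q]=X_{pq},\qquad X_p^*X_{pq}\subseteq X_q,\qquad K_pK_q\subseteq K_{p\vee q}.\tag{1}$$

For an injective representation of any product system, the last inclusion is *equivalent* to compact alignment together with Nica covariance. Indeed, left multiplication identifies $K_p$ with $\mathcal K(X_p)$, and $k\in K_p$ acts on $X_r$ as $k\otimes1$ when $r\ge p$. For $k\in K_p$ and $l\in K_q$, the inclusion therefore says exactly that $(k\otimes1)(l\otimes1)$ is compact on $X_{p\vee q}$ and is represented by $kl$.

With $s=p\vee q$, (1) gives
$$X_p^*X_q\subseteq[X_p^*K_sX_q]\subseteq[X_{p^{-1}s}X_{q^{-1}s}^*].$$
Hence $B=[X_pX_q^*:p,q\in P]$. Averaging over $\widehat G$ shows that the *core* $B^\gamma$ is the closure of the directed union of the C\*-algebras
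$$B_F=[K_p:p\in F].$$
Here and below, $F$ ranges over the nonempty finite $\vee$-closed subsets of $P$. We use the following standard fact:
$$\text{a gauge-invariant ideal $I$ of $B$ is generated by the sets $I\cap B_F$.}\tag{2}$$
To see this, let $I'$ be the ideal they generate. The maps $B_F/(I\cap B_F)\to B/I$ are isometric, so $\bigcup_F(I\cap B_F)$ is dense in $I\cap B^\gamma$. Averaging is faithful on $B/I'$ and vanishes on $I/I'$, so $I=I'$.

Call an ideal $I$ **negligible** if it is gauge-invariant and $I\cap A=0$. Then $I\cap X_p=0$ for all $p$, since $x^*x\in A$ for $x\in X_p$.

## 3. The co-universal algebra

Fix a model $B$, and view $X=\bigcup_pX_p\subseteq B$ as a multiplicative semigroup with zero. A *right ideal* of $X$ is a nonempty subset $R$ with $RX\subseteq R$. It is **essential** if for every nonzero $x\in X$ there is $y\in X$ with $0\ne xy\in R$.

When $x$ itself lies in $R$, one can take $y=x^*x$. In particular $X$ is essential. Applying the definition twice shows that the intersection of two essential right ideals is essential.

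Define right ideals
$$R_p=\{x\in X:X_p^*x=0\}\ \cup\ \bigcup_{r\ge p}X_r,\qquad R_F=\bigcap_{p\in F}R_p.$$
By (1),
$$X_p^*R_p\subseteq X,\qquad\text{and}\qquad B_Fx\subseteq X_r\ \text{ for all }x\in R_F\cap X_r.\tag{3}$$

**Lemma 1.**

(a) *Each $R_p$, and hence each $R_F$, is essential.*

(b) *If $R$ is essential and $c\in X\cup X^*$, then the right ideal $c^{-1}R=\{x\in X:cx\in R\}$ is essential.*

*Proof.* (a) Let $0\ne x\in X_r$ and $s=p\vee r$. If $X_s^*x=0$, then $K_px\subseteq[K_pK_rx]\subseteq[K_sx]=0$. So $X_p^*x=0$ and $x\in R_p$. Otherwise choose $z\in X_s$ with $y=x^*z\ne0$. Then $y\in X_{r^{-1}s}$ and $xy\in X_s\subseteq R_p$. Moreover $xy\neq0$, because $z^*xy=y^*y$.

(b) Let $0\neq x\in X$. There is $y\in X$ with $xy\ne0$ and $cxy\in X$. This is clear for $c\in X$, and follows from (a) and (3) for $c\in X^*$. If $cxy=0$, then $xy\in c^{-1}R$. Otherwise choose $z\in X$ with $0\ne cxyz\in R$; then $0\ne xyz\in c^{-1}R$. ∎

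**Proposition 2.** *The closure $Z$ of*
$$Z_0=\{b\in B: bR=0\text{ for some essential right ideal }R\text{ of }X\}$$
*is the largest negligible ideal of $B$.*

*Proof.* Essential right ideals are closed under finite intersections, so $Z_0$ is a linear subspace. Clearly $BZ_0\subseteq Z_0$. Since $\gamma$ multiplies each element of $X$ by scalars, $Z_0$ is gauge-invariant. If $bR=0$ and $c\in X\cup X^*$, then $bc$ annihilates $c^{-1}R$, so $bc\in Z_0$ by Lemma 1(b). Thus $Z$ is a gauge-invariant ideal.

Suppose that $Z\cap A$ contains a positive element $a$ of norm one. Choose $b\in B$ and an essential $R$ with $\|a-b\|<\frac12$ and $bR=0$. The element $d=(a-\frac12)_+\in A$ is nonzero, so there is $y\in X$ with $0\ne x:=dy\in R$. Since $da^2d\ge\frac14d^2$,
$$\tfrac12\|x\|\le\|ax\|=\|(a-b)x\|<\tfrac12\|x\|,$$
a contradiction. So $Z$ is negligible.

Finally, let $I$ be negligible. By (3), $(I\cap B_F)R_F\subseteq I\cap X=0$. Thus $I\cap B_F\subseteq Z_0$ by Lemma 1(a), and $I\subseteq Z$ by (2). ∎

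**Corollary 3.** *The co-universal model exists. A model $B$ is co-universal if and only if it has no nonzero negligible ideal. In that case, if $b\in B$ annihilates an essential right ideal of $X$ from the left, then $b=0$.*

*Proof.* The models are exactly the quotients $\mathcal{NT}_X/I$ with $I$ negligible. So the quotient by the largest negligible ideal $Z$ of $\mathcal{NT}_X$ is co-universal. The negligible ideals of $\mathcal{NT}_X/I$ correspond to those of $\mathcal{NT}_X$ that contain $I$, so they all vanish exactly when $I=Z$. The last assertion is Proposition 2 applied to $B$. ∎

## 4. Proof of Theorem A

The action $\alpha$ permutes the essential right ideals of $X$. It therefore preserves $Z\subseteq\mathcal{NT}_X$ and descends to $B=\mathcal{NO}^r_X$. There it commutes with $\gamma$ and preserves every $K_p$, $B_F$ and $R_F$.

Represent $B$ faithfully and nondegenerately on a Hilbert space $\mathcal E$. On $L^2(H,\mathcal E)$, let $\lambda$ be left translation and put
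$$(\pi(b)\zeta)(h)=\alpha_{h^{-1}}(b)\zeta(h),\qquad C=[\lambda(f):f\in C_c(H)].$$
The reduced crossed product is $D=B\rtimes_rH=[\pi(B)C]$, and $\pi(B)$ consists of multipliers of $D$.

### Step 1. $D$ is a model of $X\rtimes_rH$

For an $\alpha$-invariant closed subspace $M\subseteq B$, let $M\rtimes H=[\pi(M)C]$. This is the closure of $C_c(H,M)$ in $D$. The involution maps $C_c(H,M)$ onto $C_c(H,M^*)$, so
$$(M\rtimes H)^*=M^*\rtimes H,\qquad M\rtimes H=[C\pi(M)].$$
For a second such subspace $N$, it follows that
$$[(M\rtimes H)(N\rtimes H)]=[\pi(M)\,C\,\pi(N)]=[MN]\rtimes H.$$

Consequently the spaces $Y_p=X_p\rtimes H$ satisfy all three relations (1), with $[Y_pY_p^*]=K_p\rtimes H$. They generate $D$, because $[Y_pY_q^*]=[X_pX_q^*]\rtimes H$. The formula $f\mapsto\gamma_\chi\circ f$ on $C_c(H,B)$ defines a gauge action on $D$. Hence $Y=(Y_p)$ is a compactly aligned product system, $D$ is a model of $Y$, and
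$$D_F=B_F\rtimes H=[C\pi(B_F)].$$

The system $Y$ is $X\rtimes_rH$. In [K] that system is formed inside $\mathcal{NT}_X\rtimes_rH$, but this makes no difference. The operations on the spaces $C_c(H,X_p)$ are the same, and in both cases $\|f\|^2$ is the norm of $f^*f$ in $A\rtimes_rH$.

### Step 2. Annihilators

**Lemma 4.** *Let $R\subseteq B$ be an $\alpha$-invariant set whose left annihilator in $B$ is zero. If $c\in D$ and $c\,\pi(R)=0$, then $c=0$.*

*Proof.* For $\xi\in C_c(H)$, define $V_\xi:\mathcal E\to L^2(H,\mathcal E)$ by $(V_\xi v)(h)=\xi(h)v$. For $\xi,\eta,f\in C_c(H)$ and $b\in B$,
$$V_\eta^*\,\pi(b)\lambda(f)\,V_\xi=\int_H\overline{\eta(h)}\,(f*\xi)(h)\,\alpha_{h^{-1}}(b)\,dh\ \in B.$$
Therefore $V_\eta^*cV_\xi\in B$.

Let $x\in R$ and $\varepsilon>0$. Choose a finite partition of unity $(\varphi_i)$ on $\operatorname{supp}\xi$, and points $h_i\in H$, such that $\|x-\alpha_{h^{-1}h_i}(x)\|<\varepsilon$ whenever $\varphi_i(h)\ne0$. Then
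$$\Big\|V_\xi\, x-\sum_i\pi(\alpha_{h_i}(x))\,V_{\varphi_i\xi}\Big\|\le\varepsilon\|\xi\|_2 .$$
Since $R$ is invariant, $c$ annihilates the sum. Letting $\varepsilon\to0$ gives $cV_\xi x=0$.

Thus $(V_\eta^*cV_\xi)R=0$, and so $V_\eta^*cV_\xi=0$. The ranges of the $V_\xi$ span a dense subspace, so $c=0$. ∎

### Step 3. $D$ is co-universal

Let $J$ be a negligible ideal of the model $D$, and let $c\in J\cap D_F$. For $x\in R_F\cap X_r$, (3) gives
$$c\,\pi(x)\ \in\ J\cap[C\pi(B_Fx)]\ \subseteq\ J\cap Y_r=0.$$
By Lemma 1(a) and Corollary 3, the left annihilator of $R_F$ in $B$ is zero. Lemma 4 now gives $c=0$.

So $J\cap D_F=0$ for every $F$, and $J=0$ by (2). By Corollary 3 applied to $Y$, the model $D$ is $\mathcal{NO}^r_Y$. This proves Theorem A. ∎

## 5. Takai duality

Following [K], let $C_0(G,X)$ be the product system with fibres $c_0(G,X_p)$ and operations
$$(x\delta_s)(y\delta_t)=\delta_{s,pt}\;xy\,\delta_s,\qquad\langle x\delta_s,x'\delta_t\rangle=\delta_{s,t}\;x^*x'\,\delta_{p^{-1}s},$$
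for $x,x'\in X_p$ and $y\in X_q$. The group $G$ acts on it by $\beta_t(x\delta_s)=x\delta_{t^{-1}s}$.

A fibre $X_p$ is *regular* if $A$ acts on it injectively by compact operators, and *full* if $[X_p^*X_p]=A$. Systems with regular fibres are automatically compactly aligned [F].

The three parts of the next theorem are Theorem 4.2, Corollary 4.7 and Theorem 4.5 of [K]. For $P=\mathbb N$, part (iii) is due to Abadie [A].

**Theorem B.** *Let $B=\mathcal{NO}^r_X$ and $D=B\rtimes_\gamma\widehat G$.*

(i) *There is an isomorphism $D\cong\mathcal{NO}^r_{C_0(G,X)}$ carrying the dual action to $\beta$.*

(ii) *If all fibres are regular and full, then $D$ is Morita equivalent to the core $B^\gamma$.*

(iii) *If all fibres are equivalence bimodules, then $D$ is Morita equivalent to $A$.*

*Proof.* Since $\widehat G$ is compact, the full and reduced crossed products agree. We use Section 4 with $H=\widehat G$ and suppress $\pi$. The elements
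$$E_s=\int_{\widehat G}\overline{\chi(s)}\,\lambda_\chi\,d\chi\qquad(s\in G)$$
are mutually orthogonal projections with dense span in $C$, and
$$xE_t=E_{pt}\,x\qquad(x\in X_p).\tag{4}$$
Each $E_s$ commutes with $B^\gamma$. The $*$-homomorphism $b\mapsto bE_s$ is injective on $B^\gamma$, since $bE_s$ is the function $\chi\mapsto\overline{\chi(s)}\,b$.

(i) By these remarks, $a\delta_s\mapsto E_sa$ identifies $c_0(G,A)$ with $Y_e$. By (4), the maps $x\delta_s\mapsto E_sx$ preserve products and inner products. Their ranges have dense span in the fibres $Y_p$, so $C_0(G,X)\cong Y$.

The dual action of $t\in G$ fixes $B$ and multiplies $\lambda_\chi$ by $\chi(t)$. It therefore sends $E_sx$ to $E_{t^{-1}s}x$. Now apply Theorem A.

(ii) We first show that $A\subseteq K_p$. The right ideal $\bigcup_{r\ge p}X_r$ is essential: if $0\ne x\in X$, then $x^*xX_p\neq0$ by injectivity, so $xX_p\ne0$. Given $a\in A$, let $k\in K_p$ act on $X_p$ as $a$ does. Then $a-k$ annihilates this right ideal, so $a=k$ by Corollary 3.

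By (4), $E_eDE_e=B^\gamma E_e\cong B^\gamma$. It remains to show that the ideal $I$ generated by this corner is $D$. Write any $s\in G$ as $pq^{-1}$ with $p,q\in P$. By (4) and fullness,
$$I\ \supseteq\ [X_pX_q^*\,E_eA\,X_qX_p^*]=[E_sK_p]\ \supseteq\ E_sA.$$
Since $[AB]=B$, the ideal $I$ contains every $E_sB$. Hence $I=D$.

(iii) The fibres are full, and each left action $A\to\mathcal K(X_p)$ is an isomorphism. So (ii) applies, and the identity $a=k$ in its proof gives $K_p=A$ for all $p$. Thus $B^\gamma=A$. ∎
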